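# The ultimate cooling limit of a Fermi gas of polar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract: Evaporation of fermionic polar molecules has stalled near a quarter of the Fermi temperature, where the Pauli principle suppresses elastic collisions. Whether another cooling sequence could go much further has remained open. Here, we determine the exact limit in the quantum Boltzmann description of these gases, optimized over all time-dependent traps and all ways of removing molecules. Loss imposes a ceiling on the occupation of every state, and we construct a protocol that approaches this ceiling arbitrarily closely. For threshold dipolar collisions in quasi-2D with elastic-to-inelastic ratio $R$, the ceiling is $1-5.95/R$. At large $R$, the lowest $T/T_F$ is $0.78/\sqrt R$ when defined by energy and $0.90\ln(0.46R)/R$ when defined by entropy. Both scalings can be reached while keeping a fraction of the molecules that is independent of $R$.**

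## Introduction

Degenerate Fermi gases of polar molecules offer a route to dipolar superfluids and lattice magnets, provided their entropy can be made small. Collisional shielding has enabled evaporation to degeneracy in two and three dimensions [1,2]. Lin et al. [3] recently cooled KRb to $T/T_F=0.33(2)$ in 3D and $0.24(8)$ in quasi-2D, and identified Pauli blocking as a main obstacle to further cooling. NaK has reached $0.23(1)$ [4].

Theory has so far addressed particular sequences or compared rates. Simulations of NaK evaporation reach below $0.1\,T_F$ [5]. Xu, Bohn and Wang [6] derived threshold laws for the ratio of thermalization to loss, and estimated where evaporation becomes inefficient by setting this ratio to about one. Loss is known to heat a Fermi sea by creating holes [7], and the resulting limit was computed for one model of sympathetic cooling [8]. None of these results bounds what an arbitrary protocol can do.

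Here, we solve this optimization problem for the full phase-space kinetic equation, assuming neither thermal equilibrium nor ergodicity. We prove a bound that holds for every protocol and show that it is sharp. The proof builds on the cancellation lemma [9] and on maximum principles for the classical Boltzmann equation [10,11]. A related principle keeps the Landau–Fermi–Dirac equation away from full occupation over finite times [12]. The new elements are a sharp inequality for fermions with loss and protocols that saturate it. All results are analytical statements about the kinetic model, and we report no experiment or simulation.

## Results

### Kinetic description of a cooling protocol

Let $f(\mathbf r,\mathbf v,t)\in[0,1]$ be the occupation of a state in $d$ dimensions. A molecule of velocity $\mathbf v$ collides with a partner of velocity $\mathbf v+\mathbf u$. The final velocities are $\mathbf v+\mathbf z$ and $\mathbf v+\mathbf w$, where $\mathbf z+\mathbf w=\mathbf u$ and $\mathbf z\perp\mathbf w$. The molecules are identical, so we label them such that $w=u\cos(\theta/2)$ with deflection angle $\theta\le\pi/2$. We write $f_1,f',f_1'$ for the occupations at $\mathbf v+\mathbf u$, $\mathbf v+\mathbf z$ and $\mathbf v+\mathbf w$.

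The elastic cross section is $\sigma_e(u)=\int_0^{\pi/2}\sigma(u,\theta)\,d\theta$ and the inelastic one is $\sigma_i(u)$. We take them to be rotationally invariant, which is exact in quasi-2D with a perpendicular field. With $\rho=(m/2\pi\hbar)^d$, define

$$\langle X\rangle=\rho\int d^du\int_0^{\pi/2}d\theta\;u\,\sigma(u,\theta)\,X,$$

where $X$ is averaged over the azimuth of the deflection (over its two signs in 2D). Along each trajectory in the trap,

$$\frac{df}{dt}=(1-f)G-f(D+L+\gamma)+\mathcal K[f]-\kappa f, \tag{1}$$

$$G=\langle(1-f_1)f'f_1'\rangle,\qquad D=\langle f_1(1-f')(1-f_1')\rangle,\qquad L=\rho\int u\,\sigma_i f_1\,d^du .$$

This is the Pauli-blocked Boltzmann equation underlying the simulations of Refs. 3 and 5. The one-body loss rate is $\gamma$. We represent technical heating by random kicks, $\mathcal K[f]=\int k(\mathbf q)[f(\mathbf v+\mathbf q)-f(\mathbf v)]\,d^dq$, with $k\ge0$ and a finite total rate.

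A *protocol* is any choice of the potential $V(\mathbf r,t)$ and the removal rate $\kappa(\mathbf r,\mathbf v,t)\in[0,\infty]$. This includes evaporation along any number of axes, compression, spilling and entropy redistribution with dimple traps. A *knife* instantly removes all molecules outside a chosen region of phase space. We assume that $u\sigma$ and $u\sigma_i$ are bounded at bounded $u$. We also assume that the rates in Eq. 1 stay bounded on occupied states over finite times, as they do in a trap of finite depth.

### A ceiling on the occupation

The relevant elastic process is the refilling of a hole at the bottom of the Fermi sea. It is described by the *refill cross section*

$$\sigma_r(u)=\int_0^{\pi/2}\left[\frac{\sigma(u/c,\theta)}{c^{\,d+1}}-\sigma(u,\theta)\right]d\theta,\qquad c=\cos\frac\theta2 . \tag{2}$$

With $[x]_+=\max(x,0)$, let

$$\Phi(M)=M\rho\int u\,\big[(1-M)\sigma_r-\sigma_i\big]_+\,d^du-\gamma . \tag{3}$$

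The ceiling $M_*$ is the supremum of those $M\in[0,1]$ with $\Phi(M)>0$, or zero if there are none.

**Theorem 1.** *Under every protocol and at all times, $\sup f(t)\le\max\{\sup f(0),\,M_*\}$.*

Without one-body loss, the ceiling is simply

$$M_*=\Big[1-\inf_{u:\ \sigma_r>0}\frac{\sigma_i(u)}{\sigma_r(u)}\Big]_+ . \tag{4}$$

One-body loss can only lower it. The initial clouds of Ref. 3 have peak occupations below 0.3, so for them the operative bound is $M_*$.

### Reaching the ceiling

The inequalities behind Theorem 1 become equalities at the center of a uniformly filled ball of velocities with a suitable radius $P$. For such a ball, define

$$\Phi_P(M)=M\rho\int_{u<P}u\,\big[(1-M)\sigma_r-\sigma_i\big]\,d^du-\gamma . \tag{5}$$

We make the whole cloud share the history of this central state by moving a knife inward rapidly while compressing the trap to keep $P$ fixed.

**Theorem 2.** *Let the initial distribution be continuous at $\mathbf r=\mathbf v=0$, with value $F_0>0$. Suppose that $F_0<M<1$, that $\Phi_P(F_0)>0$ and $\Phi_P(M)>0$ for some $P$, and that any kicks are smaller than $P/2$. For every $\epsilon>0$, a time-dependent quadratic potential and a knife produce, in finite time, a harmonically trapped cloud with $|f-M|<\epsilon$ below the energy $mP^2/2$ and $f=0$ above it.*

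Suppose that $\sigma_r>0$ and that $\sigma_i/\sigma_r$ does not decrease with $u$, as holds for the threshold laws in both geometries. The positive part in Eq. 3 is then supported on a ball or on all velocities, so $\Phi=\sup_P\Phi_P$. Hence $M$ can be arbitrarily close to $M_*$, and **the ceiling is sharp**. The condition on $F_0$ is automatic for $\gamma=0$. For the 3D KRb parameters below, $F_0>0.004$ suffices.

Without any loss, $M_*=1$. Pauli blocking alone therefore sets no temperature floor.

### Lowest temperatures in quasi-2D and 3D

A cloud out of equilibrium can be assigned the temperature $T_E$ of an ideal gas with the same number and energy, as in Ref. 8. It can also be assigned the temperature $T_S$ of one with the same number and entropy. The former is what it would reach by lossless rethermalization.

Write $\delta=1-M_*$. In a harmonic trap, $f\le M_*$ implies

$$\frac{E}{E_{\rm gs}}\ge M_*^{-1/d},\qquad \frac{S}{Nk_B}\ge-\ln M_*-\frac{\delta}{M_*}\ln\delta, \tag{6}$$

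where $E_{\rm gs}$ is the ground-state energy of $N$ molecules. If the cloud is exactly Fermi–Dirac, its fugacity also obeys $\zeta\le M_*/\delta$. By Theorem 2, none of these three bounds can be improved (see Methods). For small $\delta$, the lowest temperatures are

$$\frac{T_E}{T_F}\simeq\frac1\pi\sqrt{\frac{6\delta}{d(d+1)}},\qquad \frac{T_S}{T_F}\simeq\frac{3\delta}{\pi^2d}\ln\frac e\delta,\qquad \frac{T_{\rm FD}}{T_F}\simeq\frac1{\ln(1/\delta)} . \tag{7}$$

In quasi-2D at threshold, $\sigma_e$ and $\sigma_i$ are both proportional to $u$ [6,13], so $R=\sigma_e/\sigma_i$ is a constant. For $\gamma=0$ we obtain

$$M_*=\left[1-\frac{3\pi-6}{10-3\pi}\,\frac1R\right]_+=\left[1-\frac{5.95\ldots}{R}\right]_+ . \tag{8}$$

This gives the laws quoted in the abstract. It also gives an exact minimum ratio of good to bad collisions. For $R\le5.95\ldots$, no protocol can raise the peak phase-space density at all. For any larger $R$, some protocol raises that of a sufficiently dilute cloud.

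In 3D, the direction-averaged threshold cross section gives $\sigma_r=\sigma_e$. Writing $\sigma_i=\sigma_e u/u_*$, we find that $\delta$ is the smaller root of

$$(1-\delta)\,\delta^5=\frac{5\gamma}{\pi\rho\,\sigma_eu_*^4}. \tag{9}$$

**Table 1: Optimal values over all protocols.**

| Collision model | $\delta$ | $T_{\rm FD}/T_F$ | $T_E/T_F$ | $T_S/T_F$ |
|---|---|---|---|---|
| Quasi-2D threshold, $R=300$ | 0.020 | 0.23 | 0.045 | 0.015 |
| Quasi-2D threshold, $R=3000$ | 0.0020 | 0.15 | 0.014 | 0.0022 |
| 3D KRb, direction-averaged | 0.017 | 0.21 | 0.030 | 0.009 |

The 3D row uses the cross sections and one-body loss rate of Ref. 3. The quasi-2D rows are illustrative, because the ratio of 300 in that experiment was measured above the threshold regime [6]. Inserting close-coupling cross sections into Eqs. 2 and 3 would give the bound for that apparatus.

The measured clouds are not at the energy limit. Ordinary spilling [14] shows this, if it is performed with an ideal cut on total energy. A cut at $1.5k_BT$ takes the 3D cloud of $1.4\times10^4$ molecules at $0.33\,T_F$ to about 1200 molecules with $T_E=0.13\,T_F$. A cut at $2.5k_BT$ takes a quasi-2D cloud at $0.24\,T_F$ to $T_E=0.10\,T_F$ and keeps 32% of it.

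### Cooling at a finite molecule yield

The protocol of Theorem 2 discards almost all molecules as $\epsilon\to0$. The scalings in Eq. 7 do not require this sacrifice.

**Theorem 3.** *Consider quasi-2D threshold collisions without one-body loss or kicks. For each $0<\Delta<1/2$ there are constants $h_0>0$ and $K$, independent of $R$, with the following property. If $1-f\le h_0$ below an energy $E_0$ in a fixed harmonic trap, a knife falling from $E_0$ to $(1-2\Delta)E_0$ leaves $1-f\le K/R$ in every remaining state. The ramp lasts $O(\ln^3R)$ elastic collision times. For large $R$, any given thermal cloud can be brought to such a starting state at a yield bounded below independently of $R$.*

Together with Theorem 1, this shows that the optimal $T_E/T_F$ and $T_S/T_F$ remain of order $R^{-1/2}$ and $(\ln R)/R$ at a nonvanishing yield.

## Discussion

We have shown that the cooling limit of a molecular Fermi gas is set by the competition between loss and the refilling of deep holes. The refilling rate stays finite at zero temperature, unlike the thermalization rate on which earlier estimates rest.

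The $T^2$ law of Ref. 6 suggests a crossover near $R^{-1/2}$ in quasi-2D. Our result establishes this exponent for $T_E$ over all protocols and fixes its coefficient. It also shows that the entropy can be made parametrically lower than that of a thermal gas at the crossover.

The ceiling also applies to remedies proposed in Ref. 3. Redistributing entropy within the gas can improve the yield, but it cannot exceed $M_*$. A symmetric spin mixture whose components share one distribution obeys Eq. 1 with cross sections summed over partners. It therefore changes the limit only through those cross sections.

Any cloud with $T_E$ below the $T_{\rm FD}$ column of Table 1 is necessarily nonthermal, because it has too many deep holes. Similar distortions were found for sympathetic cooling [8]. Fugacity fits to colder molecular samples will need to allow for them.

Three limitations remain:

- **Practical yield.** The protocols use ideal knives, and the semiclassical equation requires many molecules to remain. The constants in Theorem 3 are far too large for present samples. We have not shown that Table 1 can be reached from a few thousand molecules.
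- **Anisotropy in 3D.** The ceiling is proved for direction-averaged scattering. We have not determined it for the fully anisotropic dipolar cross section.
- **Other cooling mechanisms.** Foreign coolants, laser cooling and lattice band structure lie outside Eq. 1.

## Methods

### Proof of the ceiling

Suppose that $f\le M\le1$ everywhere. Expanding both sides verifies the identity

$$(1-M)(1-f_1)f'f_1'-Mf_1(1-f')(1-f_1')=(1-M)(f'f_1'-Mf_1)-f_1(M-f')(M-f_1'). \tag{10}$$

The last product is nonnegative, and $f'f_1'\le Mf_1'$. Therefore

$$(1-M)G-MD\le M(1-M)\langle f_1'-f_1\rangle . \tag{11}$$

At fixed $\theta$, the vector $\mathbf w$ has length $cu$. By rotational invariance, its direction is uniformly distributed when that of $\mathbf u$ is. Changing variables from $\mathbf u$ to $\mathbf w$ in $\langle f_1'\rangle$ gives the cancellation formula [9]

$$\langle f_1'-f_1\rangle=\rho\int u\,\sigma_r(u)\,f_1\,d^du .$$

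Adding the losses and using $0\le f_1\le M$, we find

$$(1-M)G-M(D+L+\gamma)\le M\Big\{\rho\int u\big[(1-M)\sigma_r-\sigma_i\big]f_1\,d^du-\gamma\Big\}\le M\Phi(M). \tag{12}$$

The kicks satisfy $\mathcal K[f]\le(M-f)\int k$, and removal only lowers $f$. With $\Lambda=G+D+L+\gamma+\int k$, Eq. 1 gives

$$\frac{df}{dt}\le M\Phi(M)+\Lambda\,(M-f). \tag{13}$$

If $\max\{\sup f(0),M_*\}=1$, there is nothing to prove. Otherwise, fix any $M_0\le1$ above this maximum and set $M(t)=\max\{M_0,\sup f(t)\}$. Then $\Phi(M(t))\le0$. Whenever $f>M_0$ on a trajectory, Eq. 13 gives $df/dt\le\Lambda_{\max}[M(t)-M_0]$. Integrating and taking the supremum over trajectories,

$$M(t)-M_0\le\Lambda_{\max}\int_0^t[M(s)-M_0]\,ds .$$

Grönwall's inequality yields $M(t)=M_0$. Lowering $M_0$ to the maximum proves Theorem 1. ∎

### The fast-knife protocol

Let $\mathcal C[f]$ be the right side of Eq. 1 without removal. We use two properties of it.

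First, consider distributions with values in $[0,1]$ that are supported in a common velocity ball of radius at most $P$. The integrands are polynomials in $f$ and the total rates are bounded. Inside the ball, therefore,

$$|\mathcal C[f]-\mathcal C[\tilde f]|\le C\sup|f-\tilde f|. \tag{14}$$

This bound also gives existence and uniqueness, by iteration, of the solutions used below.

Second, let $f=F$ on a ball of radius $P$ and $f=0$ outside, and take $\mathbf v$ at the center. Since $z\le w\le u$, we have $f'f_1'=Ff_1'$. The last product in Eq. 10 vanishes for $M=F$, and the kicks contribute nothing. Thus $\mathcal C=F\Phi_P(F)$ exactly.

For a scale factor $b(t)>0$, choose squared trap frequencies $\omega_j^2/b^4-\ddot b/b$, which may briefly be negative. Trajectories then conserve the Lewis–Riesenfeld invariant [15]

$$I=|b\mathbf v-\dot b\,\mathbf r|^2+\sum_j\omega_j^2r_j^2/b^2 .$$

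At each position, the set $I\le I_c$ is a velocity ball of radius at most $\sqrt{I_c}/b$. The knife removes all molecules with $I>I_c$. Given a tolerance $\epsilon'$ and a rate $\lambda$, the protocol has four steps.

1. With $b=1$ and $\dot b=0$, cut at a value $I_c<P^2$ so small that $|f-F_0|<\epsilon'$ inside.
2. Lower $b$ monotonically to $\sqrt{I_c}/P$, ending with $\dot b=-\lambda b/2$. The rates are bounded, so a fast enough step changes $f$ by less than $\epsilon'$.
3. For a time $t_*$, take $b\propto e^{-\lambda t/2}$ and $I_c=P^2b^2$.
4. Bring $\dot b$ to zero quickly enough to change $f$ by less than $\epsilon'$, keeping $I_c=P^2b^2$. The knife now sits at the energy $mP^2/2$.

To fix $t_*$, solve $\dot F=F\Phi_P(F)$ with $F(0)=F_0$. The function $\Phi_P$ is concave, as it is quadratic and $\Phi_P(M)>0$ forces its leading coefficient to be negative. It is therefore positive on $[F_0,M]$, and $F$ reaches $M$ at a finite time $t_*$ that does not depend on $\lambda$.

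During step 3, let $x=I/I_c$. At a point with given $x$, the local ball has radius between $P\sqrt{1-x}$ and $P$, and $\mathbf v$ lies within $P\sqrt x$ of its center. By dominated convergence, the uniformly filled cloud satisfies

$$\big|\mathcal C[F\,\mathbf 1_{x\le1}]-F\Phi_P(F)\big|\le\chi(x).$$

Here $\chi$ is bounded, nondecreasing and independent of $F$ and $\lambda$, and $\chi(x)\to0$ as $x\to0$.

Along trajectories, $\dot x=\lambda x$. A state inside the knife at time $t$ therefore had $x\le e^{-\lambda(t-s)}$ at each earlier time $s$. Equation 14 and Grönwall's inequality give

$$\sup_{x\le1}|f(t_*)-M|\le e^{Ct_*}\Big[2\epsilon'+\int_0^{t_*}\chi(e^{-\lambda s})\,ds\Big].$$

The integral vanishes as $\lambda\to\infty$. Taking $\epsilon'$ small and $\lambda$ large proves Theorem 2. ∎

### Thermometry

At fixed $N$ and with $f\le M$, the energy is smallest when the lowest states are filled to $M$. The number of states below an energy $E_c$ is proportional to $E_c^d$, which gives $E/E_{\rm gs}=M^{-1/d}$.

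The entropy per state, $s(f)=-f\ln f-(1-f)\ln(1-f)$, is concave with $s(0)=0$. Hence $s(f)\ge f\,s(M)/M$. This proves Eq. 6, and the uniform filling approached in Theorem 2 saturates both bounds.

A Fermi–Dirac cloud has peak occupation $\zeta/(1+\zeta)$, which gives the fugacity bound. Conversely, partial removal turns the uniform filling into a Fermi–Dirac profile of any smaller peak occupation, up to an arbitrarily small tail.

Equation 7 and Table 1 follow from the standard relations, with $\tau=T/T_F$:

$$\frac E{E_{\rm gs}}\simeq1+\frac{\pi^2}6(d+1)\tau^2,\qquad \frac S{Nk_B}\simeq\frac{\pi^2d}3\tau,\qquad \tau^{-d}=-d!\,\mathrm{Li}_d(-\zeta).$$

For a single cut at $x_ck_BT$, define $J_n=n\int_0^{x_c}x^{n-1}(1+e^x/\zeta)^{-1}dx$. The retained fraction is $\tau^dJ_d$, and the remaining cloud has $E/E_{\rm gs}=J_{d+1}/J_d^{1+1/d}$. In 3D, $\ln\zeta=1.97$ and $x_c=1.5$ give 0.084 and 1.105. In 2D, $\ln\zeta=3.76$ and $x_c=2.5$ give 0.32 and 1.045.

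### Refill cross sections at threshold

In 2D, the dipolar Born amplitude is a constant plus a term linear in the momentum transfer. Antisymmetrization leaves an amplitude proportional to $w-z$. Hence $u\sigma\propto(w-z)^2=u^2(1-\sin\theta)$, consistent with the total cross section of Ref. 13. Equation 2 gives

$$\frac{\sigma_r}{\sigma_e}=\frac{\int_0^{\pi/2}(1-\sin\theta)\sec^4(\theta/2)\,d\theta}{\int_0^{\pi/2}(1-\sin\theta)\,d\theta}-1=\frac{2/3}{\pi/2-1}-1=\frac{10-3\pi}{3\pi-6}.$$

Equation 8 then follows from Eq. 4.

In 3D, the amplitude is proportional to $(\hat{\mathbf z}\cdot\mathbf e)^2-(\hat{\mathbf w}\cdot\mathbf e)^2$, where $\mathbf e$ is the dipole axis [16]. Its square, averaged over $\mathbf e$, is independent of $\theta$. Thus $\sigma=\sigma_e\sin\theta$ and

$$\sigma_r=\sigma_e\int_0^{\pi/2}\sin\theta\,[\sec^4(\theta/2)-1]\,d\theta=\sigma_e .$$

Equation 3 becomes $\Phi=\tfrac\pi5\rho\,\sigma_eu_*^4M(1-M)^5-\gamma$, which gives Eq. 9.

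Reference 3 reports $\sigma_e=2.58\times10^{-12}\ \mathrm{cm^2}$, $\gamma=0.056\ \mathrm{s^{-1}}$ and a thermal ratio $\sigma_e/\sigma_i\approx30$ at 200 nK. Maxwellian averaging gives $u_*=30\,\overline{u^2}/\overline u=0.29$ m/s. With $\rho=3.2\times10^{25}\ \mathrm{s^3\,m^{-6}}$, we obtain $\delta=0.017$.

### The finite-yield ramp

Write $u\sigma_e=\beta u^2$, $E_0=mP_0^2/2$ and $\Gamma=\pi\rho\beta P_0^4$. We measure energies in units of $E_0$ and velocities in units of $P_0$. Let $h=1-f$, and let $\xi=E_c-E\in[0,1]$ be the depth of a state below the knife energy $E_c$. At each position, the allowed velocities form a disk of radius $P\le1$, and $\xi=P^2-v^2$.

We will show that $h$ stays below the barrier

$$H(\xi,t)=\frac12\exp\Big(\frac Ay-\frac Aa\Big),\qquad y=\xi+a(t),$$

under the ramp

$$\dot a=-\frac{ga^4}A,\qquad \dot E_c=3\dot a,\qquad g=\frac\Gamma{220},\qquad A=\frac{96\,\Gamma}g .$$

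The ramp runs from $a=\Delta/3$ to $a=A/\ln R$. We set $h_0=\frac12e^{-3A/\Delta}$, so that $h\le H$ initially. If $\ln R\le3A/\Delta$, then $h_0\le1/(2R)$ and only the final cut is needed.

We first bound the three rates under the assumption $h\le H$.

**Refilling.** We keep only collisions in which the partner lies outside the disk and both other states lie inside. There $(1-f_1)f'f_1'\ge1/4$.

Choose axes along the pair $\mathbf z,\mathbf w$, at an angle $\psi\in[0,\pi/2)$. In this frame the four velocities are $(v_a,v_b)$, the partner $(p,q)$, and $(p,v_b)$ and $(v_a,q)$. The collision measure is

$$\frac{2\Gamma}{\pi(\pi-2)}\,\big(|p-v_a|-|q-v_b|\big)^2\,d\psi\,dp\,dq .$$

With $X=p^2-v_a^2$ and $Y=q^2-v_b^2$, the retained collisions fill the triangle $X<\xi$, $Y<\xi$, $X+Y>\xi$. On it, $|v_a|<|p|\le P$ and $|v_b|<|q|\le P$. Summing over the signs of $p$ and $q$, their integral is

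$$\int\frac{(|p|-|q|)^2+v^2}{|pq|}\,dX\,dY\ \ge\ \int\left[\frac{(X-Y+v_a^2-v_b^2)^2}{4P^4}+\frac{v^2}{P^2}\right]dX\,dY .$$

The triangle has area $\xi^2/2$, is symmetric under $X\leftrightarrow Y$, and has $\int(X-Y)^2\,dX\,dY=\xi^4/12$. With $\eta=\xi/P^2\in[0,1]$, the right side is at least $\xi^2[\eta^2/48+(1-\eta)/2]\ge\xi^2/48$. Hence

$$G\ge\frac{\Gamma\xi^2}{192(\pi-2)}\ge g\xi^2 . \tag{15}$$

**Scattering out.** The partner now lies inside the disk, at depth $\xi_1$, and the two final depths sum to $\xi+\xi_1$. If both final states are inside, convexity of $\ln H$ gives $h'h_1'\le H(0)H(\xi+\xi_1)$. If one is outside, the other is deeper than $\xi+\xi_1$. In both cases $h'h_1'\le H(\xi+\xi_1)$. Since $u\le2$,

$$D\le4\Gamma H\int_0^1e^{-A\xi_1/[y(y+\xi_1)]}\,d\xi_1\le4\Gamma H\Big(\frac{2y^2}A+e^{-A/2y}\Big)\le\frac{12\Gamma y^2}AH=\frac g8y^2H . \tag{16}$$

Here we split the integral at $\xi_1=y$ and used $e^{-x}\le x^{-2}$ and $A\ge4$.

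**Loss.** Integrating $u^2$ over the disk gives $L\le3\Gamma/(2R)$. During the ramp $e^{-A/a}\ge1/R$, and $y^2e^{A/y}\ge A^2$. Thus $y^2H\ge A^2/(2R)$, and

$$L\le\frac g8y^2H . \tag{17}$$

**Comparison.** Along a trajectory, $\dot y=4\dot a$. Therefore

$$\frac{\dot H}H=g\Big(\frac{4a^4}{y^2}-a^2\Big)\ge g\Big(a^2-\frac{y^2}4\Big)\ge g\Big(\frac{y^2}4-\xi^2\Big). \tag{18}$$

The first inequality is that of the arithmetic and geometric means. The second follows from $\xi^2-y^2/2+a^2=(y-2a)^2/2$.

We now drop the assumption $h\le H$ and let $Z(t)=\sup[h-H]_+$ inside the knife. Equations 15–17 hold for the hole distribution $\min(h,H)$. The rates are Lipschitz, as in Eq. 14, so the same bounds hold for $h$ up to errors proportional to $Z$. Combining them with $\dot h\le-hG+D+L$ and Eq. 18 gives

$$\frac d{dt}(h-H)\le-(h-H)\,G+C'Z .$$

The knife only falls, so every state inside it has always been inside. Hence $Z(t)\le C'\int_0^tZ\,ds$, and $Z=0$.

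**Final state.** At the end of the ramp, $E_c\ge1-\Delta$ and $H=e^{A/y}/(2R)$. A last cut at $1-2\Delta$ keeps only states with $y\ge\Delta$. There $h\le K/R$ with $K=\frac12e^{A/\Delta}$. The duration is at most $(\ln R)^3/(3gA^2)$. For $R>2K$, the final cloud satisfies

$$\frac E{E_{\rm gs}}\le(1-K/R)^{-3/2},\qquad \frac S{Nk_B}\le\frac{s(K/R)}{1-K/R},$$

which gives the stated scalings.

**Preparation.** To reach the starting state from a thermal cloud, apply Theorem 2 with $M=1-h_0/2$ and $\epsilon=h_0/2$. If $F_0\ge M$, a single cut suffices instead. For all sufficiently large $R$, the quantities $t_*$, $C$ and $\chi$ have common upper bounds. One initial cut and one value of $\lambda$ therefore serve for all such $R$. The retained phase-space volume is proportional to $e^{-2\lambda t_*}$, so the yield is bounded below independently of $R$. This proves Theorem 3. ∎

## References

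1. G. Valtolina et al., *Nature* **588**, 239 (2020).
2. A. Schindewolf et al., *Nature* **607**, 677 (2022).
3. J. Lin et al., Fermi gas of polar molecules in the Pauli-blocked regime, arXiv:2606.14135 (2026).
4. S. Biswas et al., Controlled symmetry breaking of the Fermi surface in ultracold polar molecules, arXiv:2602.22447 (2026).
5. R. R. W. Wang et al., Simulations of evaporation to deep Fermi degeneracy in microwave-shielded molecules, arXiv:2407.14466 (2024).
6. K. B. Xu, J. L. Bohn and R. R. W. Wang, Universal threshold laws for dipolar evaporation of molecular Fermi gases, arXiv:2610.22639 (2026).
7. E. Timmermans, *Phys. Rev. Lett.* **87**, 240403 (2001).
8. L. D. Carr, T. Bourdel and Y. Castin, *Phys. Rev. A* **69**, 033603 (2004).
9. R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, *Arch. Ration. Mech. Anal.* **152**, 327 (2000).
10. I. M. Gamba, V. Panferov and C. Villani, *Arch. Ration. Mech. Anal.* **194**, 253 (2009).
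11. L. Silvestre, *Commun. Math. Phys.* **348**, 69 (2016).
12. P. Sampaio, Global solutions to the Landau-Fermi-Dirac equation, arXiv:2410.12681 (2024).
13. C. Ticknor, *Phys. Rev. A* **80**, 052702 (2009).
14. F. Serwane et al., *Science* **332**, 336 (2011).
15. H. R. Lewis and W. B. Riesenfeld, *J. Math. Phys.* **10**, 1458 (1969).
16. J. L. Bohn and D. S. Jin, *Phys. Rev. A* **89**, 022702 (2014).
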